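\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{2N'-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ci}{\mathcal C^\infty}

\begin{document}

\title[Jet determination for CR maps into spheres]{A short proof of unique jet determination\\ for CR maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H02, 32H12, 32V25, 32V40}
\keywords{CR maps, finite jet determination, Segre maps}

\begin{abstract}
Mir and Zaitsev proved that germs of smooth CR maps from a minimal real-analytic CR submanifold into a sphere are determined by a jet of locally bounded order. We give a short proof that does not parametrize the maps by their jets. Reflection is written as one orthogonal projection, and orders of vanishing are then bounded directly on the space of Segre chains.
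\end{abstract}

\maketitle

\section{Introduction}

The rigidity of holomorphic maps between real hypersurfaces has been studied since Poincar\'e \cite{Po}. For biholomorphisms of Levi-nondegenerate real-analytic hypersurfaces, the theory of Cartan, Tanaka and Chern--Moser \cite{Cartan,Tan,CM} shows that two derivatives at a point determine the map. Finite jet determination has since been established for large classes of degenerate manifolds and in higher codimension; see \cite{BER99,BMR,ELZ,Juhlin} and the survey \cite{LMsurvey}.

The problem is harder when the target has larger dimension. For maps between spheres it is settled by Forstneri\v c's degree bound \cite{F89}, and certain classes of embeddings were treated by Ebenfelt and Lamel \cite{EL}. For a general source and a spherical target it was solved by Mir and Zaitsev. The purpose of this note is to give a simpler proof of their theorem.

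\begin{Thm}[{\cite[Theorem 1.1]{MZ}}]\label{t:main}
Let $M\subset\C^N$ be a minimal real-analytic CR submanifold and let $N'\ge1$. There is a function $k\colon M\to\mathbb N$, bounded on compact sets, such that two germs of $\Ci$-smooth CR maps $f,g\colon(M,p)\to\Sph$ coincide whenever $j_p^{k(p)}f=j_p^{k(p)}g$.
\end{Thm}

Minimality is meant in Tumanov's sense: no point of $M$ lies on a CR submanifold of $M$ with smaller dimension and the same CR dimension. Theorem \ref{t:main} was later extended to Nash targets by Lamel and Mir \cite{LM22} and by Lamel, Mir and Rond \cite{LMR}. We consider only spheres.

If $f$ and $g$ take values in a unit sphere, so does $\frac12(f+g,f-g)$. It therefore suffices to prove a statement about a single map. We say that a function vanishes to order $>K$ at a point if all its derivatives of order at most $K$ vanish there.

\begin{Thm}\label{t:order}
Let $M\subset\C^N$ be a minimal real-analytic generic submanifold, $p\in M$ and $N'\ge1$. There are a neighborhood $M_0$ of $p$ in $M$ and an integer $K$ with the following property. If $q\in M_0$ and $f\colon(\C^N,q)\to\C^{N'}$ is a holomorphic germ sending $M$ into $\Sph$, then every component of $f$ that vanishes to order $>K$ at $q$ is identically zero.
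\end{Thm}

The method also gives the meromorphic extension statement in \cite[Theorem 1.4]{MZ}. It is not needed for Theorem \ref{t:main}.

\begin{Thm}\label{t:mero}
Let $M$ and $p$ be as in Theorem \ref{t:order}. There is a neighborhood $\Omega$ of $p$ in $\C^N$ to which every germ of a $\Ci$-smooth CR map $(M,q)\to\Sph$, $q\in M\cap\Omega$, extends meromorphically.
\end{Thm}

We keep the plan of \cite{MZ}, which builds on \cite{Z97,BER99,Z99}: reflect, iterate along Segre varieties, and conclude by a Noetherian argument. The proof there begins with a reflection identity, obtained in the degenerate case from auxiliary meromorphic vectors taken from \cite{BX15,LM17}. This identity is iterated and then lifted to $\C^N$ by an implicit function theorem with singularities. The outcome is a universal parametrization of the maps by their jets, to which Frisch's theorem \cite{Fri} is applied.

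The present proof differs in three ways. First, for $p\in M$, the value $f(p)$ is the point closest to the origin in the affine hull of the image of the Segre variety of $p$. The formula for an orthogonal projection is thus a reflection identity, valid for degenerate and nondegenerate maps alike. (Positivity also enters \cite{LM17,MZ} through a Gram matrix, there that of the auxiliary vectors, and the use of images of Segre varieties for maps into spheres goes back at least to \cite{F89}.) Second, we do not keep track of jets. We allow as coefficients arbitrary functions of the far end of a Segre chain, and the iteration becomes a count of arithmetic operations. Third, and most importantly, there is no lifting step. An order of vanishing can be bounded on the space of chains itself, using only that decreasing sequences of analytic sets are locally stationary.

Apart from textbook facts we quote two results, both also used in \cite{MZ}: the analyticity of smooth CR maps into spheres and the Segre map criterion for minimality. They are stated in \S\ref{s:prelim}. Reflection and iteration are carried out in \S\ref{s:identity}, and the theorems are deduced in \S\ref{s:proofs}.

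\section{Notation and preliminaries}\label{s:prelim}

For a holomorphic map $u$ we write $\bar u(x)=\overline{u(\bar x)}$. Vectors are columns, and $x\cdot x'=x^Tx'$. The passage from smooth to holomorphic maps is provided by the following regularity theorem of Meylan, Mir and Zaitsev.

\begin{Thm}[{\cite[Theorem 1.1]{MMZ}}]\label{t:reg}
If a real-analytic CR submanifold $M\subset\C^N$ is minimal at $q$, then every germ at $q$ of a $\Ci$-smooth CR map from $M$ into a sphere extends holomorphically to a neighborhood of $q$ in $\C^N$.
\end{Thm}

Let now $M\subset\C^N$ be a minimal real-analytic generic submanifold through $0$, of CR dimension $n$ and codimension $d$. In normal coordinates $Z=(z,w)\in\C^n\times\C^d$ (see \cite{BERbook}), it is given by $w=Q(z,\bar Z)$, where $Q$ is holomorphic and
\begin{equation}\label{e:Q}
Q\big(z,\chi,\bar Q(\chi,z,w)\big)=w,\qquad Q(0,0,\tau)=\tau .
\end{equation}
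We write $p=(z_p,w_p)$. The set $\{(z_p,\bar p):p\in M\}$ is maximally totally real in $\C^n\times\C^N$, so it is locally a uniqueness set for holomorphic functions. In particular, a holomorphic germ $f$ at $q\in M$ that sends $M$ into $\Sph$ satisfies
\begin{equation}\label{e:sphere}
f\big(z,Q(z,\zeta)\big)\cdot\bar f(\zeta)=1\qquad\text{for $(z,\zeta)$ near $(z_q,\bar q)$.}
\end{equation}

Fix an integer $r\ge d+1$. For $Z=(z,w)$ and $t=(t_1,\dots,t_{r+1})\in(\C^n)^{r+1}$ near $0$, put $t_0=z$ and define the \emph{Segre chain} $v_0,\dots,v_{r+1}$ by
\[
v_0=Z,\qquad
v_j=\begin{cases}\big(t_j,\bar Q(t_j,v_{j-1})\big),& j\text{ odd},\\ \big(t_j,Q(t_j,v_{j-1})\big),& j\text{ even}.\end{cases}
\]
Thus $v_j$ depends only on $Z,t_1,\dots,t_j$. By \eqref{e:Q} and its conjugate,
\begin{equation}\label{e:back}
v_{j+1}=v_{j-1}\quad\text{when}\quad t_{j+1}=t_{j-1}\qquad(1\le j\le r).
\end{equation}
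To $q\in M$ we associate the point $\hat q=(q,\bar z_q,z_q,\bar z_q,\dots)$ of the $(Z,t)$-space. At $\hat q$ the chain is $q,\bar q,q,\bar q,\dots$.

The far end of the chain, that is, the pair $(v_r,v_{r+1})$, is a holomorphic function of
\[
\pi(Z,t):=(v_r,t_{r+1})\in\C^{N+n}.
\]
Since $v_r=(0,w)$ when all $t_j$ vanish, $s=(t_0,\dots,t_{r-1})$ and $y=\pi(Z,t)$ form a second system of coordinates near $0$. We fix a small neighborhood $X$ of $0$ which in these coordinates is a product of polydiscs $\Sigma\times Y$. Derivatives in $t$ always refer to the coordinates $(Z,t)$.

The minimality criterion of Baouendi, Ebenfelt and Rothschild reads as follows. (For odd $j$, our $v_j(0,\cdot)$ is the conjugate of their Segre map.)

\begin{Thm}[\cite{BER96}; {\cite[Theorem 1.1]{BER03}}]\label{t:segre}
If $M$ is minimal at $0$ and $j\ge d+1$, then $t\mapsto v_j(0,t)$ has generic rank $N$.
\end{Thm}

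\begin{Lem}\label{l:open}
For all $q\in M$ close to $0$, the map $\pi$ sends every neighborhood of $\hat q$ in $\{Z=q\}$ onto a set with nonempty interior.
\end{Lem}

\begin{proof}
By Theorem \ref{t:segre}, some minor $\delta(Z,t)$ of order $N+n$ of $\partial\pi/\partial t$ satisfies $\delta(0,\cdot)\not\equiv0$ on a small polydisc $T$ about $0$. By continuity, $\delta(q,\cdot)\not\equiv0$ on $T$ for $q$ near $0$. Hence $\pi(q,\cdot)$ is a submersion on a dense subset of $T$.
\end{proof}

The integer $K$ will come from the following standard fact.

\begin{Lem}\label{l:noether}
Let $a_1,\dots,a_m$ be holomorphic on $\Sigma\times Y$ and let $C\subset\Sigma\times Y$ be compact. There is an integer $K$ such that, for all $(s,y)\in C$ and $b\in\C^m$, if $\sum b_ia_i(\cdot,y)$ vanishes to order $>K$ at $s$, then it vanishes identically on $\Sigma$.
\end{Lem}

\begin{proof}
The analytic sets
\[
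B_k=\Big\{(b,s,y):\ \sum_i b_i\,\partial_s^\beta a_i(s,y)=0\ \text{ for }|\beta|\le k\Big\}
\]
decrease, and so are stationary on every compact set. (Only finitely many irreducible components of $B_0$ meet the compact set. Each lies in all the $B_k$ or meets one of them in a set of smaller dimension, and one inducts on the dimension.) Choose $K$ from which they are stationary on $\{|b|\le1\}\times C$. The restriction on $b$ is removed by homogeneity.
\end{proof}

\section{A rational identity on Segre chains}\label{s:identity}

In this section $q\in M$ is any point with $\hat q\in X$, and $f\colon(\C^N,q)\to\C^{N'}$ is any holomorphic germ sending $M$ into $\Sph$. Define germs at $\hat q$ by
\[
F_j=f\circ v_j\quad(j\text{ even}),\qquad F_j=\bar f\circ v_j\quad(j\text{ odd}).
\]
By \eqref{e:sphere} and its conjugate, $F_{j-1}\cdot F_j=1$.

\subsection{Reflection}
We express $F_{j-1}$ through $F_j$ and $F_{j+1}$.

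\begin{Pro}\label{p:reflect}
There are $0\le e\le N'$ and multi-indices $\alpha_1,\dots,\alpha_e$ with $1\le|\alpha_i|\le N'$ such that the $N'\times e$ matrices $A_j=(\partial_{t_j}^{\alpha_1}F_j,\dots,\partial_{t_j}^{\alpha_e}F_j)$ satisfy $\det(A_j^TA_{j+1})\not\equiv0$ and
\begin{equation}\label{e:reflect}
F_{j-1}=F_{j+1}-A_{j+1}\,(A_j^TA_{j+1})^{-1}A_j^T\,F_{j+1}\qquad(1\le j\le r).
\end{equation}
For $e=0$ this means $F_{j-1}=F_{j+1}$.
\end{Pro}

\begin{proof}
Consider $\varphi(z,\zeta)=f(z,Q(z,\zeta))$ on a small polydisc about $(z_q,\bar q)$. Let $E_k$ be the span of the vectors $\partial_z^\alpha\varphi$, $1\le|\alpha|\le k$, over the field of meromorphic functions. As $\dim E_k\le N'$, we have $E_k=E_{k+1}$ for some $k\le N'$. This space is stable under differentiation in $z$, so it contains $\partial_z^\alpha\varphi$ for every $\alpha\ne0$. Choose the $\alpha_i$ so that the columns of $A=(\partial_z^{\alpha_1}\varphi,\dots,\partial_z^{\alpha_e}\varphi)$ are a basis of it. At a point where $A$ has rank $e$, its image then contains all $\partial_z^\alpha\varphi$ with $\alpha\neq0$. By Taylor's formula and the identity theorem in $z'$,
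\begin{equation}\label{e:span}
\varphi(z',\zeta)-\varphi(z,\zeta)\in\operatorname{im}A(z,\zeta)\qquad\text{whenever }\operatorname{rk}A(z,\zeta)=e .
\end{equation}

Let $j$ be odd; for even $j$, exchange $\varphi,A$ with $\bar\varphi,\bar A$. By the definitions and \eqref{e:back},
\[
F_{j\pm1}=\varphi(t_{j\pm1},v_j),\qquad A_{j+1}=A(t_{j+1},v_j),\qquad A_j=\bar A(t_j,v_{j-1}).
\]
The points $(z_p,\bar p)$, $p\in M$, form a uniqueness set, so $A(z_p,\bar p)$ has rank $e$ for some $p\in M$ arbitrarily close to $q$. At $\hat p$, the matrix $A_{j+1}$ equals $A(z_p,\bar p)$ and $A_j$ is its complex conjugate. There $A_j^TA_{j+1}$ is the Gram matrix of independent vectors. Hence $\det(A_j^TA_{j+1})\not\equiv0$.

At any point near $\hat q$ where this determinant is nonzero, \eqref{e:span} gives
\[
F_{j-1}=F_{j+1}+A_{j+1}\lambda\qquad\text{for some }\lambda\in\C^e.
\]
On the other hand, $F_{j-1}\cdot F_j=1$ and $F_{j-1}$ does not depend on $t_j$, so $A_j^TF_{j-1}=0$. Thus $\lambda=-(A_j^TA_{j+1})^{-1}A_j^TF_{j+1}$, which is \eqref{e:reflect}.
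\end{proof}

\subsection{Iteration}
We now run \eqref{e:reflect} from the far end of the chain back to $Z$.

\begin{Pro}\label{p:iterate}
There are holomorphic functions $a_1,\dots,a_m$ on $X$, independent of $q$ and $f$, such that every component $h$ of $f$ satisfies
\begin{equation}\label{e:iterate}
D(Z,t)\,h(Z)=P(Z,t)\qquad\text{near }\hat q,
\end{equation}
where $P=\sum(b_i\circ\pi)\,a_i$ and $D=\sum(c_i\circ\pi)\,a_i\not\equiv0$ for some holomorphic germs $b_i,c_i$ at $\pi(\hat q)$.
\end{Pro}

\begin{proof}
For $k\ge1$, consider the finitely many monomials of degree at most $k$, including $1$, in the components of $\partial_t^\beta\pi$, $1\le|\beta|\le k$. Let $\cP_k$ be the set of their linear combinations with coefficients $c\circ\pi$, where $c$ is any holomorphic germ at $\pi(\hat q)$. Let $\cR_k$ be the set of quotients of elements of $\cP_k$ with nonzero denominator.

The product of two elements of $\cP_k$ lies in $\cP_{2k}$. By the chain rule, a first derivative in $t$ maps $\cP_k$ into $\cP_{k+1}$. Therefore one \emph{operation} on elements of $\cR_k$, meaning a sum, a difference, a product, a division by a nonzero element or a first derivative in $t$, gives an element of $\cR_{4k}$.

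The components of $F_r$ and $F_{r+1}$ are functions of $\pi$, so they belong to $\cR_1$. By \eqref{e:reflect} and Cramer's rule, those of $F_{j-1}$ are obtained from those of $F_j$ and $F_{j+1}$ by at most $\ell$ operations, where $\ell$ depends only on $N'$. Taking $j=r,r-1,\dots,1$, we find that the components of $F_0=f(Z)$ lie in $\cR_k$ for $k=4^{r\ell}$. Let the $a_i$ be the monomials for this $k$.
\end{proof}

If $Y_q\subset Y$ is a polydisc about $\pi(\hat q)$ on which the $b_i$ and $c_i$ are holomorphic, then $P$ and $D$ are holomorphic on the whole connected set $\Sigma\times Y_q$.

\section{Proofs of Theorems \ref{t:main}, \ref{t:order} and \ref{t:mero}}\label{s:proofs}

\subsection{Orders of vanishing -- Proof of Theorem \ref{t:order}}
We may assume $p=0$. Let $C$ be a compact neighborhood of $0$ in $X$, and let $K$ be given by Lemma \ref{l:noether} for the functions $a_i$ of Proposition \ref{p:iterate}. Choose $M_0$ so that for all $q\in M_0$, Lemma \ref{l:open} applies and $\hat q$ is interior to $C$.

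Suppose that a component $h$ of $f$ vanishes to order $>K$ at $q\in M_0$. By \eqref{e:iterate}, $P$ vanishes to order $>K$ at every point $(q,t)$ near $\hat q$. Let $(s,y)$ be the coordinates of such a point, so that $y=\pi(q,t)$. The restriction of $P$ to the fiber $\Sigma\times\{y\}$ is $\sum b_i(y)\,a_i(\cdot,y)$, a combination with constant coefficients, and it vanishes to order $>K$ at $s$. By Lemma \ref{l:noether}, $P$ vanishes on the entire fiber. By Lemma \ref{l:open}, the values of $y$ so obtained cover a nonempty open subset of $Y_q$. Hence $P\equiv0$, and since $D\not\equiv0$, we get $h\equiv0$. \qed

\subsection{Jet determination -- Proof of Theorem \ref{t:main}}
Near a point $p$, the manifold $M$ is a generic submanifold of a complex submanifold of $\C^N$ \cite[\S1.8]{BERbook}, so we may assume that $M$ is generic. Take $M_0$ and $K$ from Theorem \ref{t:order}, with $2N'$ in place of $N'$.

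Let $q\in M_0$, and let $f,g\colon(M,q)\to\Sph$ be germs of smooth CR maps with $j_q^Kf=j_q^Kg$. They extend holomorphically by Theorem \ref{t:reg}. Since $M$ is generic, the extensions also have the same $K$-jet at $q$. By the parallelogram law, $\frac12(f+g,f-g)$ sends $M$ into the unit sphere of $\C^{2N'}$. Its last $N'$ components vanish to order $>K$ at $q$, so they are zero, and $f=g$.

Thus the least integer $k(q)$ that gives jet determination at $q$ is at most $K$ on $M_0$. The function $k$ is locally bounded, and hence bounded on compact sets. \qed

\begin{Rem}
No bound for $k$ in terms of $N$ and $N'$ alone is possible. On the strictly pseudoconvex hypersurface $|z|^2+|w|^2+|z|^{2m}=1$ in $\C^2$, the two maps $(z,w,\pm z^m)$ into $\mathbb S^5$ have the same $(m-1)$-jet at $(0,1)$. In the proof, the size of $K$ depends on the particular $M$ only through Lemma \ref{l:noether}.
\end{Rem}

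\subsection{Meromorphic extension -- Proof of Theorem \ref{t:mero}}
Assume $p=0$ and take $r=2\rho$ with $\rho=d+1$. As in \cite{BER99}, we use chains that retrace their steps. For $q\in M$ near $0$ and $u=(u_1,\dots,u_\rho)$ in a fixed small polydisc $U$ about $0$, put
\[
\gamma(q,u)=(q,u_1,\dots,u_\rho,u_{\rho-1},\dots,u_1,z_q,\bar z_q)\in X .
\]
The connected set $\gamma(q,U)$ contains $\hat q$. On it $Z=q$ and, by repeated use of \eqref{e:back}, $\pi=\pi(\hat q)$. Let $h$ be a component of a germ at $q$ as in the theorem, extended holomorphically by Theorem \ref{t:reg}. Both sides of \eqref{e:iterate} are holomorphic near $\gamma(q,U)$, so the identity holds near each point of this set.

By Theorem \ref{t:segre}, there is $u^*\in U$ at which $v_\rho(0,\cdot)$ has rank $N$. Moreover, $\pi$ is a submersion as a function of $(v_\rho,t_{\rho+1},\dots,t_{r+1})$, because $\partial Q/\partial\tau$ is invertible near $0$. Hence $\partial\pi/\partial t$ has rank $N+n$ at $\gamma(0,u^*)$. We can therefore complete $Z$ and $y=\pi$ to coordinates $(Z,y,\xi)$ on a neighborhood $\Omega_1\times Y_1\times\Xi\subset X$ of that point. Let $\Omega\subset\Omega_1$ be a polydisc about $0$ so small that, for all $q\in M\cap\Omega$, the preceding paragraph applies and $\gamma(q,u^*)$ lies in this neighborhood. The choice of $\Omega$ depends only on $M$.

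Given $q\in M\cap\Omega$ and $h$, fix $(y,\xi)$ close to its value at $\gamma(q,u^*)$, with $y\in Y_q$ and $D(\cdot,y,\xi)\not\equiv0$. Then $P(\cdot,y,\xi)/D(\cdot,y,\xi)$ is meromorphic on $\Omega$ and equals $h$ near $q$. \qed

\end{document}
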